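\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent{\it Proof.\/}}{\hfill$\Box$\vskip 0.08in}
\newenvironment{remark}{\noindent{\it Remark.\/}}{\vskip 0.08in}
\newenvironment{example}{\noindent{\it Example.\/}}{\vskip 0.08in}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mco}[1]{\overline{\mathcal{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hts}{\operatorname{ht}}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}
\begin{center}
{\huge A weighted grading for Khovanov homology}
\\[0.2in]
Claude. Autonomous unpublished manuscript \\[0.2in]
\end{center}
\begin{abstract}
\noindent We deduce the spanning tree model for Khovanov homology, and
E.~S.~Lee's theorem on the support for alternating knots, from one inequality
for a weighted version of the quantum grading.
\end{abstract}

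\ \\
\begin{Large}{\bf Introduction}\end{Large} \bigskip

\noindent In \cite{we}, S.~Wehrli lifted M.~Thistlethwaite's spanning tree
expansion \cite{th} to Khovanov homology: up to a contractible summand, the
Khovanov complex of a connected diagram has two generators for each spanning
tree of the black graph. A.~Champanerkar and I.~Kofman \cite{ck} found this
model independently. It implies the theorem of E.~S.~Lee \cite{le1} that the
homology of an alternating knot lies on two lines. Short inductive proofs of
Lee's theorem are given in \cite{ap} and \cite{mo}. These arguments resolve
crossings until unknot diagrams remain, use the invariance of Khovanov homology
under Reidemeister moves to deal with those, and reassemble the pieces by
mapping cones, exact sequences or successive collapses. The acyclic matching of
A.~Banerjee, A.~Chakraborty and S.~K.~Das \cite{bcd} also starts from a
decomposition into unknot diagrams.

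Here we argue directly from the definition of the complex. We write the quantum
grading as a sum $j=\sum j_k$, with one term for each crossing and one for a
base point, and consider $J=\sum k\,j_k$. A one-line computation shows that the
differential never increases $J$, and that the terms which preserve $J$ are
elementary. This exhibits a triangular block in the matrix of the differential,
and cancelling that block leaves the spanning tree model. The resulting proof
of Lee's theorem is over $\Z$ and involves no Reidemeister move, no mapping
cone or exact sequence, and no diagram other than the given one. Wehrli states
his model in terms of a resolution tree, built from an arbitrary ordering of
the crossings. We obtain that statement too, again by a single cancellation.

Several ingredients are borrowed. The description of the complex is O.~Viro's
\cite{vi}. The cubes of Section~\ref{s1} are a form of H.~Crapo's partition by
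Tutte activities \cite{cr}. The elementary cancellations are those of
D.~Bar-Natan's scanning algorithm \cite{bn}, and our way of pairing generators
is close to the lexicographic matching of T.~Kelom\"aki \cite{ke}, who also
performs all cancellations at once; for rank bounds obtained by scanning, see
\cite{ks}. Weights lead to spanning trees in \cite{ro} and \cite{ja} as well,
but there they deform the differential and collapse the bigrading. What we add
is the function $J$, which replaces the inductions and the analysis of zigzag
paths.

Section~\ref{s1} contains the combinatorics of Kauffman states. In
Section~\ref{s2}, we prove the inequality and the spanning tree model
\cite[Theorem~2.2]{we}. Section~\ref{s3} gives Lee's results in the form of
\cite[Theorems~3.1--3.3]{we}, and Section~\ref{s4} extends the model to the
differential of \cite{le2}.

\section{Heights of circles and the Kauffman bracket}\label{s1}

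Throughout, $D$ is a connected link diagram on the $2$-sphere, with $n$
crossings. A {\it state} $s$ chooses a smoothing $s_c\in\{0,1\}$ at each
crossing $c$ and so turns $D$ into a collection of circles. Put
$r(s):=\sum_c s_c$, and write $s^c$ for the state obtained by {\it switching}
the smoothing at $c$. A switch either merges two circles or splits one. The set
of states with just one circle is denoted by $\mc K_1(D)$.

Choose a base point on an edge, and view $D$ as a graph whose vertices are the
crossings and the base point. Name the vertices $1,\dots,n+1$ in order of
non-increasing distance from the base point. Then the base point is $n+1$, and
\begin{equation}\label{f1}
\mbox{every crossing is joined by an edge to a larger vertex.}
\end{equation}
The {\it height} of a circle of $s$ is the largest vertex through which it
runs. Let $\hts(s)$ be the set of these heights. By (\ref{f1}), one of the two
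arcs of $s$ at a crossing $c$ lies on a circle of height greater than $c$. So
at most one circle has height $c$, and if there is one, switching $c$ merges it
into a higher circle. In particular, {\it different circles of a state have
different heights}.

Call a crossing $c$ {\it active} in $s$ if $s$ or $s^c$ has a circle of height
$c$. With $\sd$ denoting symmetric difference, we have just seen that
\begin{equation}\label{f2}
c\mbox{ is active in }s\quad\Longleftrightarrow\quad
\hts(s^c)=\hts(s)\sd\{c\}.
\end{equation}

\begin{lemma}\label{l1.1}
Switching an active crossing does not change the set of active crossings.
\end{lemma}
\begin{proof}
Let $a<b$ be active in $s$. A circle of height $a$ does not run through $b$, so
$a$ is active in $s^b$. By (\ref{f2}),
$$\hts(s^{ab})=\hts(s^b)\sd\{a\}=\hts(s)\sd\{a,b\}=\hts(s^a)\sd\{b\},$$
so $b$ is active in $s^a$. Thus all active crossings stay active when one of
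them is switched. Switching back gives the opposite inclusion.
\end{proof}

The states therefore fall into disjoint {\it cubes}: the cube of $s$ is
obtained by switching all subsets of its active crossings. Every height other
than $n+1$ is an active crossing. Hence, by (\ref{f2}), each cube contains
exactly one state $S\in\mc K_1(D)$, and exactly one state $\widehat S$ in which
every active crossing is a height. The two differ at all active crossings. We
put
\begin{equation}\label{f3}
w(S):=\#\{c\mbox{ active in }S: S_c=0\}-\#\{c\mbox{ active in }S: S_c=1\}.
\end{equation}
Although we shall not need it, summing $(-q)^{r(s)}(q+q^{-1})^{\#\hts(s)}$ cube
by cube gives the spanning tree expansion of the Kauffman bracket:
$$\langle D\rangle=(q+q^{-1})\sum_{S\in\mc K_1(D)}(-q)^{r(S)}(-q^2)^{w(S)}.$$

To see the trees, give $D$ a chessboard coloring, with $\beta$ black regions.
The {\it black graph} has these regions as vertices and the crossings as edges.
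Call a smoothing {\it black} if it joins the two black corners. The regions are
disks, so the black part of a state is a regular neighborhood of the spanning
subgraph formed by its black smoothings. Its boundary is a single circle
exactly when this subgraph is a tree. So $\mc K_1(D)$ corresponds to the set of
spanning trees, and each of its elements has $\beta-1$ black smoothings.

\section{Weighted grading and the spanning tree model}\label{s2}

We recall the Khovanov complex $\mco C(D)$ over $\Z$ \cite{kh}, in the form
given in \cite{vi} and with the normalization of \cite{we}. A {\it generator}
$u$ is a state $s$ with a sign $\pm1$ on each circle; the signs $+1$ and $-1$
stand for $1$ and $X$ in $\Z[X]/(X^2)$. Its bidegree is
$$i(u):=r(s),\qquad j(u):=r(s)+\mbox{(sum of the signs)}.$$
There is an {\it arrow} $u\to v$ at the crossing $c$ if the state of $v$ arises
by switching $c$ from $0$ to $1$, the circles not running through $c$ keep
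their signs, and $j(v)=j(u)$. The complex $\mco C(D)$ is free on the
generators, and $du=\sum_{u\to v}\pm v$. The signs in this sum will play no
role. We write $\mco H(D)$ for the homology, and $\mc A[m]\{l\}$ for the free
module of rank two with basis in bidegrees $(m,l\pm1)$.

Let $\varepsilon_k(u)$ be the sign on the circle of height $k$, or $0$ if there
is no such circle. Setting $s_{n+1}:=0$ and $j_k(u):=s_k+\varepsilon_k(u)$, we
have $j(u)=\sum_k j_k(u)$. The {\it weighted grading} is
$$J(u):=\sum_{k=1}^{n+1}k\,j_k(u).$$

At an active crossing $c$, the pair $(s_c,\varepsilon_c)$ takes one of six
values:
\begin{equation}\label{f4}
(0,+1)\leftrightarrow(1,0),\qquad (0,0)\leftrightarrow(1,-1),\qquad
(0,-1),\qquad (1,+1).
\end{equation}
In the first four cases, we call the active crossing $c$ {\it free} in $u$. To
{\it flip} a free crossing is to make the exchange shown in (\ref{f4}), leaving
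$s_k$ and $\varepsilon_k$ unchanged for $k\neq c$. By (\ref{f2}), the result is
again a generator. A flip preserves every $j_k$, so the two generators are
joined by an arrow and have the same $J$. By Lemma~\ref{l1.1}, they also have
the same free crossings.

\begin{lemma}\label{l2.1}
If the arrow $u\to v$ is not a flip, then $J(v)<J(u)$.
\end{lemma}
\begin{proof}
An arrow at $c$ exchanges two circles, of heights $a<b$ with $c\leq a$, and a
single circle of height $b$. Only $s_c$, $\varepsilon_a$ and $\varepsilon_b$
can change. The first increases by $1$. The second changes by $\eta=\pm1$,
because the height $a$ appears or disappears. Since $j$ is preserved, the third
changes by $-1-\eta$. Hence
$$J(v)-J(u)=c+\eta a-(1+\eta)b=(c-a)+(1+\eta)(a-b)\leq0.$$
Equality requires $a=c$ and $\eta=-1$. In that case $c$ is active,
$\varepsilon_c$ drops by $1$ and $\varepsilon_b$ is unchanged, so the arrow is
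a flip.
\end{proof}

The only algebra we need is Gaussian elimination (compare \cite{bn}).

\begin{lemma}\label{l2.2}
Let $C$ be a complex with a homogeneous basis $U\sqcup V\sqcup W$, and let
$\pi:C\to\Z V$ be the coordinate projection. If $\varphi:=\pi d:\Z U\to\Z V$ is
bijective, then $C$ is the direct sum of a contractible subcomplex $B$ and a
subcomplex $A$ which is isomorphic to $\Z W$ as a graded module.
\end{lemma}
\begin{proof}
The map $h:=\varphi^{-1}\pi$ takes values in $\Z U$, where $h=0$ and
$hd=\mathrm{id}$. So the chain map $e:=dh+hd$ fixes $U$, and therefore $dU$.
It is thus a projection onto $B:=\Z U+d(\Z U)$, and $h$ contracts $B$. Put
$A:=\ker e$. As $\varphi$ is bijective, $U\sqcup dU\sqcup W$ is a basis of $C$,
which gives $A\cong C/B\cong\Z W$.
\end{proof}

\begin{theorem}\label{t2.3}
For every connected link diagram $D$, the complex $\mco C(D)$ is the direct sum
of a contractible complex $B$ and a complex $A$ with underlying module
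\begin{equation}\label{f5}
A\cong\bigoplus_{S\in\mc K_1(D)}\mc A[r(S)+w(S)]\{r(S)+2w(S)\}.
\end{equation}
\end{theorem}
\begin{proof}
Let $W$ be the set of generators with no free crossing. Put each other
generator in $U$ or in $V$, according as its smallest free crossing has the
$0$- or the $1$-smoothing. Flipping that crossing is a bijection $u\mapsto u'$
from $U$ to $V$ which preserves $J$. Any other flip of $u\in U$ stays in $U$.
So by Lemma~\ref{l2.1},
\begin{equation}\label{f6}
\varphi(u)=\pm u'+(\mbox{terms with smaller }J).
\end{equation}
The matrix of $\varphi$ is triangular with diagonal entries $\pm1$, and
Lemma~\ref{l2.2} applies.

By (\ref{f4}), the elements of $W$ lie on the states $\widehat S$, and each
$\widehat S$ carries two of them, since only $\varepsilon_{n+1}$ can be chosen.
Compare them with the two generators on $S$, which have bidegrees
$(r(S),r(S)\pm1)$. In passing from $S$ to $\widehat S$, an active crossing goes
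either from $(0,0)$ to $(1,+1)$, which adds $(1,2)$ to the bidegree, or from
$(1,0)$ to $(0,-1)$, which subtracts $(1,2)$. This proves (\ref{f5}).
\end{proof}

Theorem~\ref{t2.3} is all that Section~\ref{s3} requires. The statement in
\cite{we} allows an arbitrary ordering of the crossings, and uses it to define
the shifts as follows. A crossing of a connected diagram is {\it splitting} if
one of its smoothings disconnects the diagram. Grow a binary tree from $D$ by
going through the crossings in the given order: skip a crossing if it is
splitting in the current diagram, and otherwise branch into its $0$-smoothing
on the left and its $1$-smoothing on the right. Each state of $D$ is a state of
exactly one leaf. The leaves are connected, and all their crossings are
splitting, because smoothing cannot reconnect a diagram. Let $D_S$ be the leaf
to which $S\in\mc K_1(D)$ belongs. Orient it, and let $w(D_S)$ be its number of
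negative crossings minus its number of positive crossings.

\begin{theorem}\label{t2.4}
For any ordering of the crossings, Theorem~\ref{t2.3} holds with $w(D_S)$ in
place of $w(S)$.
\end{theorem}
\begin{proof}
Form $U$, $V$, $W$ for each leaf, using a numbering of that leaf which
satisfies (\ref{f1}), and take the unions. An arrow between different leaves
must switch the crossing at which they branch apart, so it points from left to
right. Hence $\varphi$ is block triangular, with diagonal blocks of the form
(\ref{f6}), and Lemma~\ref{l2.2} applies. We get (\ref{f5}), with $w(S)$
computed in $D_S$.

A state of $D_S$ with one circle avoids the disconnecting smoothing at every
crossing, so it equals $S$. Thus $D_S$ has only one cube, and all its crossings
are active. The disconnecting smoothing is the oriented one, since a strand
which enters one of the two parts has to leave it again. The oriented smoothing
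is $0$ at a positive crossing and $1$ at a negative one, and $S$ makes the
opposite choices. So (\ref{f3}), computed in $D_S$, equals $w(D_S)$.
\end{proof}

\begin{remark}
The sets $U$, $V$, $W$ are defined without reference to the sign at the base
point. So $h$ and $e$ commute with multiplication by $X$ at that point (in
Theorem~\ref{t2.4}, use the same base point for all leaves). The decompositions
therefore pass to the reduced complex, with one generator for each spanning
tree.
\end{remark}

\begin{example}
Take the standard diagram of the left handed trefoil, with the base point
between the crossings $2$ and $3$. Then $\mc K_1(D)=\{001,010,100\}$.
Crossing~$1$ is never active, crossing~$2$ is active when $s_1=1$, and
crossing~$3$ is always active. The values of $w$ are $-1$, $1$, $2$, and
$A\cong\mc A[0]\{-1\}\oplus\mc A[2]\{3\}\oplus\mc A[3]\{5\}$, as in
\cite[Section~4]{we}.
\end{example}

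\section{Support of the homology for alternating diagrams}\label{s3}

The results of this section are due to Lee \cite{le1}. We state them as in
\cite{we}, but allow links. Let $D$ be connected and alternating. Every edge
leads from an overpass to an underpass, so the black smoothings at its two ends
are both $0$-smoothings or both $1$-smoothings. After exchanging the colors if
necessary, the black smoothings are exactly the $1$-smoothings. By
Section~\ref{s1}, all $S\in\mc K_1(D)$ then have the same value
$r(S)=\beta-1=:n_1(D)$.

\begin{theorem}\label{t3.1}
The homology $\mco H(D)$ of a connected alternating diagram is supported on the
lines $j=2i-n_1(D)\pm1$, and all its torsion lies on the lower line
$j=2i-n_1(D)-1$.
\end{theorem}
\begin{proof}
By (\ref{f5}), $A$ is supported where $j-2i=-n_1(D)\pm1$. The differential
lowers $j-2i$ by $2$, so there are no non-zero boundaries on the upper line.
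The homology there is a subgroup of the free group $A$.
\end{proof}

Let $i_-$ and $i_+$ be the least and the greatest $i$ with
$\mco H(D)^{i,*}\neq0$, and put $j_\pm:=2i_\pm-n_1(D)\pm1$.

\begin{theorem}\label{t3.2}
For a connected alternating diagram $D$, the groups $\mco H(D)^{i_-,j_-}$ and
$\mco H(D)^{i_+,j_+}$ do not vanish. If $D$ has no splitting crossing, then
both are isomorphic to $\Z$, and $i_-=0$, $i_+=n$.
\end{theorem}
\begin{proof}
In degree $i$, the module $A$ has the same rank $a_i$ on both lines, namely the
number of states $\widehat S$ with $r(\widehat S)=i$. The differential goes
from the upper line in degree $i$ to the lower line in degree $i+1$. So the
lower group at the least $i$ with $a_i\neq0$ and the upper group at the
greatest such $i$ pass unchanged to homology. These two degrees are therefore
$i_-$ and $i_+$, and $\mco H(D)^{i_\pm,j_\pm}$ is free of rank $a_{i_\pm}>0$.

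Suppose that no crossing is splitting. Then opposite corners of a crossing lie
in different regions, for otherwise a simple closed curve through that region
and the crossing would separate $D$. The circles of the state $0\dots0$ bound
the black regions, and those of $1\dots1$ bound the white regions. In these two
states, every switch is thus a merge and creates no new height. So every active
crossing is a height, both states are of the form $\widehat S$, and
$a_0=a_n=1$.
\end{proof}

\section{Weighted grading and Lee's differential}\label{s4}

Lee's complex $\mco C'(D)$ \cite{le2} has the same generators as $\mco C(D)$
and the differential $d'=d+\Phi$, where $\Phi$ has bidegree $(1,4)$. It is
graded by $i$ and filtered by the submodules on which $j$ is at least a given
value.

\begin{theorem}\label{t4.1}
Theorems~\ref{t2.3} and \ref{t2.4} hold for $\mco C'(D)$, with the
decomposition, the contraction of $B$ and the isomorphism (\ref{f5}) understood
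in the filtered sense.
\end{theorem}
\begin{proof}
Keep $U$, $V$, $W$. On $\Z U$ we have $\pi d'=\varphi(1+N)$, where
$N:=\varphi^{-1}\pi\Phi$ raises $j$ by $4$ and so is nilpotent. Hence $\pi d'$
has the filtered inverse $\sum_{m\geq0}(-N)^m\varphi^{-1}$. Lemma~\ref{l2.2}
applies to $d'$, and the resulting maps $h$ and $e$ are filtered. The
isomorphism $1-e:\Z W\to A$ sends $z$ to $z-hd'z\in z+\Z U$. Its inverse is
therefore the coordinate projection to $\Z W$, which is filtered as well.
\end{proof}

\end{document}
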